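\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts,mathtools,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\X{\mathcal{X}}
\def\Td{\mathbb{T}^d}
\def\div{\operatorname{div}}
\def\dist{\operatorname{dist}}
\def\Lip{\operatorname{Lip}}
\def\eps{\varepsilon}

\title[Generic solutions in the sharp range]{Generic solutions of the Sobolev transport equation in the sharp range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider all weak solutions of the transport equation with incompressible velocity in $C_t(W^{1,\tilde p}\cap L^{p'})$ whose density is bounded in $L^p$, $1<p<\infty$, by a given continuous function of time. If $\frac1{\tilde p}+\frac{d-1}{dp}>1$, the Baire generic solution is strongly continuous and attains the bound at every time. This carries the genericity theorem of Sattig and Sz\'ekelyhidi to the largest possible range of exponents. For $p=1$ we show that non-uniqueness is generic up to and including the critical exponent $\tilde p=d$, even for continuous velocity fields. This proves a conjecture of Huysmans.
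\end{abstract}

\maketitle

\section{Introduction}

By the theory of DiPerna and Lions \cite{DL}, a density in $L^p$ which is transported by an incompressible vector field in $W^{1,\tilde p}$ follows the flow of that field if $\frac1p+\frac1{\tilde p}\le1$. Convex integration \cite{MSz18,MSz19,MSa} has shown that this fails when
\begin{equation}\label{eq:old}
\frac1p+\frac1{\tilde p}>1+\frac1d.
\end{equation}
In the same range, Sattig and Sz\'ekelyhidi \cite{SS} proved that the failure is typical: solutions with a prescribed energy profile form a residual subset of a complete metric space of subsolutions. For velocity fields without Sobolev regularity, solutions with prescribed energy had been found in \cite{CGSW}.

The threshold for uniqueness is now known, and it lies beyond \eqref{eq:old}. Bru\`e, Colombo and Kumar \cite{BCK} gave an example of non-uniqueness whenever
\begin{equation}\label{eq:sharp}
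\frac1{\tilde p}+\frac{d-1}{dp}>1.
\end{equation}
If \eqref{eq:sharp} fails and $(p,\tilde p)\ne(1,d)$, uniqueness holds. This is due to Colombo and Sorella \cite{CS} and, independently, Huysmans \cite{H}, following the result of Bru\`e, Colombo and De Lellis \cite{BCD} for nonnegative densities.

Flexibility results have not reached this threshold. To our knowledge the best one is due to Colombo, Colombo and Kumar \cite{CCK}. For $d\ge3$ they prescribe $\|\rho(t)\|_{L^p}$ up to an arbitrarily small error, in a range that is larger than \eqref{eq:old} but smaller than \eqref{eq:sharp}, and they ask whether their theorem extends to \eqref{eq:sharp}. In this note we prove genericity, with an exact profile, in the whole range \eqref{eq:sharp}. We also settle the remaining pair $(p,\tilde p)=(1,d)$.

\subsection{The transport equation}
We work on $\Td=\R^d/\Z^d$, $d\ge2$, with the equation
\begin{equation}\label{eq:transport}
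\partial_t\rho+u\cdot\nabla\rho=0,\qquad \div u=0.
\end{equation}

\begin{theorem}\label{thm:intro}
Let $p\in(1,\infty)$, $\tilde p\in[1,\infty)$, and let $e:[0,T]\to(0,\infty)$ be continuous and not constant. Consider the space of all weak solutions of \eqref{eq:transport} with
\[
u\in C\big([0,T];W^{1,\tilde p}\cap L^{p'}\big),\qquad \|\rho(t)\|_{L^p}\le e(t).
\]
The solutions with $\rho\in C([0,T];L^p)$ and $\|\rho(t)\|_{L^p}=e(t)$ for every $t$ are generic in this space if and only if \eqref{eq:sharp} holds.
\end{theorem}

The topology is specified in Theorem~\ref{thm:main}, which also allows constant $e$. The energy used in \cite{SS} contains the velocity as well, and is covered by Remark~\ref{rem:energy}. We deduce the following $h$-principle.

\begin{corollary}\label{cor:h}
Let $p\in(1,\infty)$ and assume \eqref{eq:sharp}. Let $\eps>0$, and let $\bar\rho\in C([0,T];L^p)$ have time-independent mean. Then \eqref{eq:transport} has solutions in $C([0,T];L^p)\times C([0,T];W^{1,\tilde p}\cap L^{p'})$ of each of the following kinds:
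\begin{enumerate}[(a)]
\item $\sup_t\|\rho(t)-\bar\rho(t)\|_{L^p}\le\eps$;
\item $\sup_t\|\rho(t)-\bar\rho(t)\|_{L^1}\le\eps$ and $\|\rho(t)\|_{L^p}=e(t)$ for all $t$, where $e$ is any given continuous function with $e(t)>\|\bar\rho(t)\|_{L^p}$ on $[0,T]$.
\end{enumerate}
\end{corollary}

Either part gives the conclusion of \cite[Theorem 1.1]{CCK} in the range asked for there, although by a different method.

\subsection{Integrable densities}
For $p=1$ the critical exponent is $\tilde p=d$. Colombo and Sorella observe in \cite[Remark 1.2]{CS} that the method of \cite{BCK} can be adapted to give non-uniqueness in $L^\infty_tL^1_x$ with $\nabla u\in L^\infty_tL^{d,s}_x$, $s>1$. Huysmans \cite[Conjecture 1.4]{H} conjectures that there is an example with $u\in C_tW^{1,d}$, $\rho\in C_tL^1$ and $\rho\ge-1$, and suggests using unbounded perturbations of the velocity. We prove the conjecture with a continuous velocity field.

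\begin{theorem}\label{thm:critical}
\begin{enumerate}[(a)]
\item There is a solution $(\rho,u)$ of \eqref{eq:transport} with
\[
\rho\in C([0,3];L^1),\qquad u\in C([0,3];W^{1,d}\cap C^0),
\]
such that $\rho\ge-1$, $\rho\not\equiv0$, and $\rho(t)=0$ for $t\notin[1,2]$.
\item Let $\tilde p\in[1,\infty)$, and consider all solutions of \eqref{eq:transport} in the Banach space $C([0,T];L^1)\times C([0,T];W^{1,\tilde p}\cap C^0)$. Those which are Lagrangian on no time interval form a residual subset if and only if $\tilde p\le d$.
\end{enumerate}
\end{theorem}

As in \cite{SS}, the initial datum is not fixed in the genericity statements and the densities may change sign. We do not improve the Navier--Stokes theorem of \cite{SS}. For typicality questions about the vector field alone, see \cite{CM}.

\subsection{Outline of the method}
The functional setup of \cite{SS} cannot be kept. If \eqref{eq:old} fails, then $W^{1,\tilde p}\subset L^{p'}$, so the solutions form a closed subset of the space used there. This subset misses the subsolution $(\eta t\sin 2\pi x_1,0)$, $0<\eta\ll1$, and hence is not dense. We therefore work in a space of solutions, and we take all of them. The Baire argument, with a functional measuring the largest energy gap, is that of \cite{DS,SS}. The new difficulty is to perturb an arbitrary weak solution. Its density may depend on the velocity at all scales, and its norm may be discontinuous on a set of times of positive measure. We proceed in three steps.
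\begin{enumerate}
\item In the Lagrangian coordinates of a smooth approximation of $u$ (a change of variables also used in \cite{MSz19}), the velocity is small. It can then be stopped, reversed and accelerated at little cost in $C_tW^{1,\tilde p}$.
\item We run this small field forwards and backwards $K$ times, carrying each time the fraction $1/K$ of the non-Lagrangian part of $\rho$. The end state is unchanged, but the jumps of the norm become small.
\item Between the runs we create and remove concentrated densities, which fill the energy gap. For this we use rescaled and time-reversed copies of the example in \cite{BCK}. That example is used as a black box in a similar way, for another purpose, in \cite[Section 3]{CS}.
\end{enumerate}
Section~\ref{sec:transport} contains the proofs of Theorem~\ref{thm:intro} and Corollary~\ref{cor:h}, and Section~\ref{sec:critical} the proof of Theorem~\ref{thm:critical}.

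\section{The Transport Equation}\label{sec:transport}

\subsection{Functional setup}

\subsubsection{Solutions and known results}
Let $p,\tilde p\in[1,\infty)$. We write $\|\cdot\|_p$ for the norm of $L^p(\Td)$. Let $V$ be the space of divergence-free fields in $W^{1,\tilde p}\cap L^{p'}$, with the sum of the two norms. If $p=1$, we replace $L^{p'}$ by $C^0$.

A \emph{solution} on a compact interval $J$ is a pair $(\rho,u)$ such that $u\in C(J;V)$, the map $\rho:J\to L^p$ is weakly continuous, and
\[
\frac{d}{dt}\int\rho\phi\,dx=\int\rho\,u\cdot\nabla\phi\,dx\qquad\text{for all }\phi\in C^\infty(\Td).
\]
For $p>1$, every distributional solution in $L^\infty(J;L^p)\times C(J;V)$ has such a representative. We use the following three results.

\begin{known}[\cite{DL}]\label{thm:DL}
A divergence-free field $u\in L^1(a,b;W^{1,1})$ has a flow $X_t$, $X_a=\mathrm{id}$, consisting of measure-preserving maps that are invertible up to null sets. The flow is unique up to null sets. For $f\in L^p$ the function $f\circ X_t^{-1}$ belongs to $C([a,b];L^p)$, and it solves \eqref{eq:transport} if $f$ is bounded. If divergence-free fields $u_k$ converge to $u$ in $L^1(a,b;W^{1,1})$, their flows converge in measure at each time.
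\end{known}

By approximation, $(f\circ X_t^{-1},u)$ is a solution for all $f\in L^p$ when $u\in C([a,b];V)$. A solution of this form is called \emph{Lagrangian} on $[a,b]$.

\begin{known}[{\cite[Theorem 1.1]{BCK}}]\label{thm:BCK}
If \eqref{eq:sharp} holds, there is a compactly supported divergence-free field $w\in C([0,1];W^{1,\tilde p}\cap L^{p'}(\R^d))$ for which the transport equation has two distinct solutions in $C([0,1];L^p(\R^d))$ with the same initial datum.
\end{known}

\begin{known}[{\cite[Theorem 1.1]{CS}, see also \cite[Theorem 1.1]{H}}]\label{thm:CS}
If \eqref{eq:sharp} fails and $(p,\tilde p)\ne(1,d)$, every weak solution $\rho\in L^\infty_tL^p_x$ with initial datum in $L^p$ and divergence-free velocity in $L^1_tW^{1,\tilde p}_x$ is Lagrangian.
\end{known}

Theorem~\ref{thm:CS} is needed only for the ``only if'' statements.

\subsubsection{The space of solutions and its metric}
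Let $p>1$, and let $e:[0,T]\to(0,\infty)$ be continuous. Let $\|\cdot\|_*$ be either $\|\cdot\|_1$, as in \cite{SS}, or
\[
\|f\|_w\coloneqq\sup\Big\{\int f\phi\,dx:\ \|\phi\|_\infty\le1,\ \Lip\phi\le1\Big\}.
\]
In both cases $\|\cdot\|_*\le\|\cdot\|_1\le\|\cdot\|_p$. On bounded subsets of $L^p$, the norm $\|\cdot\|_w$ induces the weak topology.

We define $\X$ as the set of solutions on $[0,T]$ such that $\rho$ is continuous with respect to $\|\cdot\|_*$ and $\|\rho(t)\|_p\le e(t)$ for all $t$. For $\|\cdot\|_w$ the continuity is automatic, so $\X$ then consists of all solutions obeying the bound. The metric is
\[
d_\X\big((\rho,u),(\rho_1,u_1)\big)\coloneqq\sup_{t\in[0,T]}\Big(\|\rho(t)-\rho_1(t)\|_*+\|u(t)-u_1(t)\|_V\Big).
\]
Along a Cauchy sequence the densities converge weakly in $L^p$ and the velocities strongly in $L^{p'}$, uniformly in time. The equation and the bound pass to the limit, so $\X$ is complete. It contains $(0,u)$ for every $u\in C([0,T];V)$.

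\subsubsection{Energy functional and statement of the main result}
On $\X$ we consider the nonnegative functional
\[
I(\rho,u)\coloneqq\sup_{t\in[0,T]}\big(e(t)-\|\rho(t)\|_p\big).
\]

\begin{theorem}\label{thm:main}
Let $p\in(1,\infty)$ and assume \eqref{eq:sharp}. For either choice of $\|\cdot\|_*$, a residual set of pairs $(\rho,u)\in\X$ has the following properties:
\begin{enumerate}
\item $\|\rho(t)\|_p=e(t)$ for every $t\in[0,T]$;
\item $\rho\in C([0,T];L^p)$;
\item $(\rho,u)$ is Lagrangian on no interval of positive length.
\end{enumerate}
\end{theorem}

If \eqref{eq:sharp} fails, then $\|\rho(t)\|_p$ is constant for every element of $\X$, by Theorem~\ref{thm:CS}. So Theorem~\ref{thm:main} implies Theorem~\ref{thm:intro}.

For a compact interval $J_0\subset[0,T]$ of positive length, let $\mathcal L(J_0)\subset\X$ be the set of solutions that are Lagrangian on $J_0$. We split the proof into three claims.

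\begin{claim}\label{clm:closed}
For every $\delta>0$ and every $J_0$, the set $\{I<\delta\}\setminus\mathcal L(J_0)$ is open.
\end{claim}

\begin{claim}\label{clm:dense}
For every $\delta>0$ and every $J_0$, the set $\{I<\delta\}\setminus\mathcal L(J_0)$ is dense.
\end{claim}

\begin{claim}\label{clm:strong}
If $I(\rho,u)=0$, then $\rho\in C([0,T];L^p)$.
\end{claim}

Intersecting over rational $\delta$ and over intervals $J_0$ with rational endpoints, we obtain Theorem~\ref{thm:main}.

\subsubsection{Proof of the main result}

\begin{proof}[Proof of Claim~\ref{clm:closed}]
Let $(\rho_k,u_k)\to(\rho,u)$ in $\X$. If $t_k\to t$, then $\rho_k(t_k)\rightharpoonup\rho(t)$ in $L^p$, and therefore
\[
\limsup_k\big(e(t_k)-\|\rho_k(t_k)\|_p\big)\le e(t)-\|\rho(t)\|_p\le I(\rho,u).
\]
Since $[0,T]$ is compact, $I$ is upper semicontinuous.

If $(\rho_k,u_k)\in\mathcal L([a,b])$, then $\int\rho_k(t)\phi=\int\rho_k(a)\,\phi\circ X^k_t$ for smooth $\phi$ and $t\in[a,b]$, where $X^k$ is the flow of $u_k$. By Theorem~\ref{thm:DL} this identity passes to the limit. Thus $\mathcal L([a,b])$ is closed.
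\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:dense}]
We use the following statement, proved in Section~\ref{sec:perturbation}.

\begin{proposition}[Perturbation property]\label{prop:main}
Let $p\in(1,\infty)$ and assume \eqref{eq:sharp}. Let $(\rho,u)$ be a solution on $[0,T]$ with $\rho$ continuous in $\|\cdot\|_*$. Let $\bar e$ be a continuous function with $\|\rho(t)\|_p\le\bar e(t)$ for all $t$. For every $\eps>0$ there is a solution $(\rho_1,u_1)$, with $\rho_1$ continuous in $\|\cdot\|_*$, such that
\[
d_\X\big((\rho,u),(\rho_1,u_1)\big)\le\eps,\qquad \sup_t\big|\|\rho_1(t)\|_p-\bar e(t)\big|\le\eps.
\]
\end{proposition}

Given $(\rho,u)\in\X$ and a small $\eta>0$, choose a continuous function $\bar e$ which is not constant on $J_0$ and satisfies $(1-2\eta)e\le\bar e\le(1-\eta)e$. Apply the proposition to $((1-2\eta)\rho,u)$, with $\eps$ smaller than $\eta\min e$ and smaller than half the oscillation of $\bar e$ on $J_0$.

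The new solution lies in $\X$. Its distance from $(\rho,u)$ and its value of $I$ are both at most $3\eta\max e$. It does not belong to $\mathcal L(J_0)$, because $\|\rho_1(t)\|_p$ is not constant on $J_0$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:strong}]
The curve $\rho$ is weakly continuous and has continuous norm. Since $L^p$ is uniformly convex, it is strongly continuous.
\end{proof}

\begin{remark}\label{rem:energy}
The energy in \cite{SS} is $E=\frac1p\|\rho\|_p^p+\frac1{p'}\|u\|_{p'}^{p'}$. Replace $\X$ by the $d_\X$-closure of the set of $\|\cdot\|_*$-continuous solutions with $\sup_t(E-e)<0$, and replace $I$ by $\sup_t(e-E)$. Then, under \eqref{eq:sharp}, the strongly continuous solutions with $E\equiv e$ are again residual. Indeed, upper semicontinuity of $I$ and Claim~\ref{clm:strong} are proved as before. The set $\{I<\delta\}$ is dense by Proposition~\ref{prop:main}, applied with $\frac1p\bar e^p=e-\eta-\frac1{p'}\|u\|_{p'}^{p'}$ and $\eps\ll\eta\ll1$.
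\end{remark}

\subsection{Building blocks}\label{sec:blocks}
Sections~\ref{sec:displacement}--\ref{sec:coordinates} also apply to $p=1$, with $\|\cdot\|_*=\|\cdot\|_1$.

\subsubsection{Maps close to the identity}\label{sec:displacement}
For an invertible measure-preserving map $\Psi$ of $\Td$ we set
\[
|\Psi|\coloneqq\int\dist(\Psi(x),x)\,dx.
\]
Then $|\Psi^{-1}|=|\Psi|$ and $|\Psi_1\circ\Psi_2|\le|\Psi_1|+|\Psi_2|$. The flow of a field $w$ on $[a,b]$ satisfies $|W_t|\le(b-a)\sup\|w\|_1$.

\begin{lemma}\label{lem:close}
Let $\rho:[0,T]\to L^p$ be bounded, and continuous in $\|\cdot\|_*$. Then
\[
\sup\big\{\|\rho(s)\circ\Psi-\rho(t)\|_*:\ |s-t|+|\Psi|\le\tau\big\}\to0\qquad\text{as }\tau\to0.
\]
\end{lemma}

\begin{proof}
By uniform continuity we may take $s=t$. For the weak norm, H\"older's inequality gives $\|f\circ\Psi-f\|_w\le C\|f\|_p|\Psi|^{1/p'}$. For the $L^1$ norm, use $\|f\circ\Psi-f\|_1\le|\Psi|\Lip f$ and approximate the compact set $\rho([0,T])\subset L^1$ by finitely many Lipschitz functions.
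\end{proof}

\subsubsection{Moves and loops}\label{sec:moves}
If $(\rho,u)$ is a solution and $\varphi$ is a smooth change of time, not necessarily monotone, then $(\rho(\varphi(t)),\varphi'(t)u(\varphi(t)))$ is a solution.

Let $(\sigma,w)$ be a solution on $[a,b]$ with $\sigma(a)=0$, and let $W_s$ be the flow of $w$. For $f\in L^p$ and $c\in\R$, both
\[
f\circ W_s^{-1}+c\,\sigma(s)\qquad\text{and}\qquad f\circ W_b\circ W_s^{-1}
\]
are solutions with velocity $w$. Given an interval $J$, we reparametrize them by smooth monotone surjections $\varphi:J\to[a,b]$ which are constant near the endpoints and satisfy $|\varphi'|\le2(b-a)/|J|$. We take $\varphi$ nondecreasing for the first solution and nonincreasing for the second. This gives two solutions on $J$:
\begin{itemize}
\item the \emph{forward move with weight $c$}, from $f$ to $f\circ W_b^{-1}+c\,\sigma(b)$;
\item the \emph{backward move}, from $f$ to $f\circ W_b$.
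\end{itemize}
Put $L=(b-a)\sup\|w\|_V$. The velocity of a move vanishes near the endpoints of $J$, so moves can be concatenated, and its norm in $V$ is at most $2L/|J|$. At each time during a move the density has the form
\begin{equation}\label{eq:move}
f\circ\Psi+\xi,\qquad|\Psi|\le2L,\qquad\|\xi\|_p\le|c|\sup\|\sigma\|_p,
\end{equation}
with $\xi=0$ for a backward move.

A forward move with weight $c$ followed by a backward move is called a \emph{loop} with weight $c$. It takes $f$ to $f+c\,\sigma(b)\circ W_b$.

\subsubsection{Lagrangian coordinates}\label{sec:coordinates}
For a smooth volume-preserving diffeomorphism $S$, let $S_*v=(\nabla S\,v)\circ S^{-1}$. This operation maps $V$ to itself.

Let $\bar u$ be smooth and divergence-free on $[0,T]\times\Td$, and let $t_j=j\tau$ with $\tau=T/N$. On $J_j=[t_j,t_{j+1}]$ let $Z_t$ be the flow of $\bar u$ with $Z_{t_j}=\mathrm{id}$. Testing with $\phi\circ Z_t^{-1}$ and with $\phi\circ Z_t$ shows that $(\rho,u)$ is a solution on $J_j$ if and only if
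\begin{equation}\label{eq:change}
\tilde\rho=\rho\circ Z_t,\qquad\tilde u=(Z_t^{-1})_*(u-\bar u)
\end{equation}
is a solution. As $\tau\to0$ we have $Z_t^{\pm1}\to\mathrm{id}$ in $C^2$, uniformly in $j$ and $t$. Hence for small $\tau$
\begin{equation}\label{eq:two}
\|(Z_t^{\pm1})_*v\|_V\le2\|v\|_V,\qquad|Z_t|\le\tau\|\bar u\|_\infty.
\end{equation}

\subsubsection{Concentrated densities}\label{sec:blobs}
Let $p>1$ and assume \eqref{eq:sharp}. Let $\sigma$ be the difference of the two solutions in Theorem~\ref{thm:BCK}. It vanishes at time $0$, and also outside any ball containing the spatial support of $w$. After restricting the time interval and rescaling, we may assume that $\sigma$ and $w$ are defined for $t\in[0,1]$, that they are supported in the unit ball, and that $\|\sigma(1)\|_{L^p(\R^d)}=1$. We set
\[
M\coloneqq\sup_t\|\sigma(t)\|_{L^p(\R^d)}\ge1,\qquad\beta\coloneqq\sigma(1)\circ W_1,
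\]
where $W$ is the flow of $w$. For $0<r<\frac12$ we regard
\[
w_r(t,x)=r\,w(t,x/r),\qquad\sigma_r(t,x)=r^{-d/p}\sigma(t,x/r),\qquad\beta_r(x)=r^{-d/p}\beta(x/r)
\]
as functions on $\Td$, supported in $B_r$. Then $\sup_t\|\sigma_r\|_p=M$, $\|\beta_r\|_p=1$, and
\begin{equation}\label{eq:small}
\sup_t\|w_r\|_V+\|\beta_r\|_1\to0\qquad\text{as }r\to0.
\end{equation}
The loop of $(\sigma_r,w_r)$ with weight $c$ adds $c\beta_r$ to the density.

If $S$ is a smooth volume-preserving diffeomorphism, then $(\sigma_r\circ S,(S^{-1})_*w_r)$ is also a solution. Its flow is the conjugate by $S$ of the flow of $w_r$, so its loop adds $c\beta_r\circ S$.

Finally, if $\gamma$ vanishes outside a set $A$ and $\|\gamma\|_p=1$, then
\begin{equation}\label{eq:decouple}
\Big|\|f+c\gamma\|_p-\big(\|f\|_p^p+|c|^p\big)^{1/p}\Big|\le2\|f\|_{L^p(A)}.
\end{equation}
Indeed, the two terms on the left agree when $f$ is replaced by $f1_{A^c}$, and each is $1$-Lipschitz in $f$.

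\subsection{Proof of the perturbation property}\label{sec:perturbation}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
\emph{Step 1: parameters.} Let $H=\max\bar e$. Choose an integer $K$, and then $\kappa>0$, such that
\begin{equation}\label{eq:K}
10MHK^{-1/p}\le\eps/4,\qquad57K\kappa\le\eps/4.
\end{equation}
By mollification we find a smooth divergence-free $\bar u$ with $\sup_t\|u-\bar u\|_V\le\kappa$.

Next we take $\tau=T/N$ so small that \eqref{eq:two} holds and that $\bar e$ oscillates by at most $\eps/4$ on each $J_j$. By Lemma~\ref{lem:close} we may also require
\begin{equation}\label{eq:tau}
\|\rho(s)\circ\Psi-\rho(t)\|_*\le\eps/4\quad\text{if }|s-t|\le\tau\text{ and }|\Psi|\le(26\kappa+2\|\bar u\|_\infty)\tau.
\end{equation}
Last, we choose radii $r_0,\dots,r_N$, and we write $\beta^j=\beta_{r_j}$. By \eqref{eq:small} we may require
\begin{equation}\label{eq:r}
\sup_t\|w_{r_j}\|_V\le\kappa\tau,\qquad H\|\beta^j\|_1\le\eps/8.
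\end{equation}
One more smallness condition on the radii is imposed in Step 2.

We construct $(\rho_1,u_1)$ separately on each $J_j$. Near the nodes we will have $u_1=\bar u$, and at the nodes
\begin{equation}\label{eq:nodes}
\rho_1(t_j)=\rho(t_j)+c_j\beta^j,\qquad c_j\coloneqq\big(\bar e(t_j)^p-\|\rho(t_j)\|_p^p\big)^{1/p}.
\end{equation}
The pieces therefore form a solution on $[0,T]$.

\emph{Step 2: intermediate densities.} Fix $j$ and define $(\tilde\rho,\tilde u)$ by \eqref{eq:change}, so that $\|\tilde u\|_V\le2\kappa$. Let $Y_t$ be the flow of $\tilde u$ on $J_j$, and put
\[
Y=Y_{t_{j+1}},\quad Z=Z_{t_{j+1}},\quad X=Z\circ Y,\qquad f^-=\rho(t_j),\quad f^+=\rho(t_{j+1})\circ X.
\]
The non-Lagrangian part of the density is $\omega(t)=\tilde\rho(t)-f^-\circ Y_t^{-1}$. The pair $(\omega,\tilde u)$ is a solution, and
\begin{equation}\label{eq:omega}
\omega(t_j)=0,\qquad\|\omega(t)\|_p\le2H,\qquad\omega(t_{j+1})\circ Y=f^+-f^-.
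\end{equation}
For $s\in[0,1]$ let
\[
F(s)=(1-s)f^-+sf^+,\qquad h(s)=(1-s)\bar e(t_j)^p+s\,\bar e(t_{j+1})^p-\|F(s)\|_p^p.
\]
By convexity $0\le h\le H^p$, and $h$ has Lipschitz constant at most $(1+2p)H^p$. For $k=0,\dots,K$ and $s_k=k/K$ we define
\[
a_k=\big((1-s_k)h(s_k)\big)^{1/p},\qquad b_k=\big(s_kh(s_k)\big)^{1/p},
\]
\[
g_k=F(s_k)+a_k\beta^j+b_k\,\beta^{j+1}\circ X.
\]
Since $(2+2p)^{1/p}\le4$, we have
\begin{equation}\label{eq:increments}
|a_{k+1}-a_k|,\ |b_{k+1}-b_k|\le4HK^{-1/p}.
\end{equation}
Moreover, $g_0=\rho(t_j)+c_j\beta^j$ and $g_K\circ X^{-1}=\rho(t_{j+1})+c_{j+1}\beta^{j+1}$.

None of $F$, $a_k$, $b_k$, $X$ depends on the radii, and $X$ preserves measure. Choosing $r_0,r_1,\dots,r_N$ successively, we can therefore ensure that for all $j$ and $k$
\[
\|F(s_k)\|_{L^p(B_{r_j})}\le\frac{\eps}{16},\qquad\|F(s_k)+a_k\beta^j\|_{L^p(X^{-1}(B_{r_{j+1}}))}\le\frac{\eps}{16}.
\]
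Two applications of \eqref{eq:decouple} show that $\|g_k\|_p$ is within $\eps/4$ of
\[
\big(\|F(s_k)\|_p^p+a_k^p+b_k^p\big)^{1/p}=\big((1-s_k)\bar e(t_j)^p+s_k\bar e(t_{j+1})^p\big)^{1/p}.
\]
Consequently
\begin{equation}\label{eq:gk}
\big|\|g_k\|_p-\bar e(t)\big|\le\eps/2\qquad\text{for all }t\in J_j.
\end{equation}

\emph{Step 3: the new solution.} Divide $J_j$ into $6K+1$ equal intervals, on each of which we perform one move. Starting from $g_0$, we carry out the following round of six moves for $k=0,\dots,K-1$:
\begin{enumerate}[(i)]
\item the forward move of $(\omega,\tilde u)$ with weight $1/K$;
\item the loop of $(\sigma_{r_{j+1}}\circ Z,(Z^{-1})_*w_{r_{j+1}})$ with weight $b_{k+1}-b_k$;
\item the backward move of $(\omega,\tilde u)$;
\item the loop of $(\sigma_{r_j},w_{r_j})$ with weight $a_{k+1}-a_k$.
\end{enumerate}
If the round starts from $g_k$, the density after (ii) is
\[
g_k\circ Y^{-1}+\tfrac1K\,\omega(t_{j+1})+(b_{k+1}-b_k)\,\beta^{j+1}\circ Z.
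\]
By \eqref{eq:omega}, the density after (iii) is
\[
g_k+\tfrac1K(f^+-f^-)+(b_{k+1}-b_k)\,\beta^{j+1}\circ X,
\]
and after (iv) it is $g_{k+1}$. On the last interval we perform the forward move of $(\omega,\tilde u)$ with weight $0$.

We obtain a solution $(\hat\rho,\hat u)$ on $J_j$ which goes from $g_0$ to $g_K\circ Y^{-1}$. Undoing \eqref{eq:change}, we set
\[
\rho_1=\hat\rho\circ Z_t^{-1},\qquad u_1=\bar u+(Z_t)_*\hat u.
\]
Then \eqref{eq:nodes} holds at both ends of $J_j$, and $u_1=\bar u$ near them. The density $\rho_1$ is continuous in $\|\cdot\|_*$, because $\omega$ has this continuity and all other ingredients are continuous in $L^p$.

\emph{Step 4: estimates.} By \eqref{eq:two} and \eqref{eq:r}, every move has $L\le2\kappa\tau$, and it lasts at least $\tau/(7K)$. Hence $\|\hat u\|_V\le28K\kappa$ and
\begin{equation}\label{eq:u1}
\|u_1-u\|_V\le\kappa+56K\kappa\le\eps/4.
\end{equation}
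Let $t\in J_j$, and let $g_k$ be the density at the beginning of the current round, with $k=K$ during the last move. We apply \eqref{eq:move} at most six times and use \eqref{eq:K}, \eqref{eq:omega} and \eqref{eq:increments}. This gives $\rho_1(t)=g_k\circ\Psi+\xi$, where
\[
|\Psi|\le(24\kappa+\|\bar u\|_\infty)\tau,\qquad\|\xi\|_p\le\frac{2H}K+8MHK^{-1/p}\le\frac\eps4.
\]
Together with \eqref{eq:gk}, this yields $|\|\rho_1(t)\|_p-\bar e(t)|\le\eps$.

It remains to estimate the distance of the densities. We have
\[
F(s_k)\circ\Psi=(1-s_k)\,\rho(t_j)\circ\Psi+s_k\,\rho(t_{j+1})\circ X\circ\Psi,
\]
and $|X|\le(2\kappa+\|\bar u\|_\infty)\tau$. So \eqref{eq:tau} gives $\|F(s_k)\circ\Psi-\rho(t)\|_*\le\eps/4$. Since $a_k,b_k\le H$, the two concentrated terms in $g_k$ have total $L^1$ norm at most $\eps/4$, by \eqref{eq:r}. Therefore $\|\rho_1(t)-\rho(t)\|_*\le3\eps/4$, and \eqref{eq:u1} completes the proof.
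\end{proof}

\subsection{Proof of the \texorpdfstring{$h$}{h}-principle}

\begin{proof}[Proof of Corollary~\ref{cor:h}]
Let $\eta>0$. Since $\bar\rho([0,T])$ is compact in $L^p$, there is $r_*<\frac12$ such that $\|\bar\rho(t)\|_{L^p(B)}\le\eta$ for all $t$ and all balls $B$ of radius $r_*$. Let $\mathcal B$ be the set of all translates on $\Td$ of the functions $\beta_r(O\,\cdot)$, where $r\le r_*$ and $O\in SO(d)$. Each of them has mean zero, and is the output of the loop of a rotated and translated copy of $(\sigma_r,w_r)$.

The span of $\mathcal B$ is dense in the mean-zero subspace of $L^p$. Indeed, suppose that $g\in L^{p'}$ annihilates $\mathcal B$. Then $\hat g(k)\hat\beta(-rOk)=0$ for all $k\in\Z^d$, $r\le r_*$ and $O\in SO(d)$. The Fourier transform $\hat\beta$ is analytic and not identically zero, so it cannot vanish on a ball. Thus $\hat g(k)=0$ for $k\ne0$, and $g$ is constant.

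We may therefore approximate $\bar\rho-\bar\rho(0)$ by a piecewise affine path in the span of finitely many elements of $\mathcal B$, and then approximate this path by a fine staircase. We obtain times $0=t_0<\dots<t_n=T$ and functions
\[
f_0=\bar\rho(0),\qquad f_{i+1}=f_i+c_i\gamma_i,\qquad\gamma_i\in\mathcal B,\quad|c_i|\le\eta,
\]
such that $\|f_i-\bar\rho(t)\|_p\le\eta$ on $[t_i,t_{i+1}]$.

On this interval we run the loop which adds $c_i\gamma_i$. During the loop the density is $f_i\circ\Psi+\xi$, where $\|\xi\|_p\le M\eta$ and $\Psi$ is the identity outside a ball $B$ of radius $r_*$. Hence
\[
\|\rho(t)-\bar\rho(t)\|_p\le\eta+2\|f_i\|_{L^p(B)}+M\eta\le(5+M)\eta.
\]
This proves (a). For small $\eta$ this solution belongs to the space $\X$ defined by $e$ and $\|\cdot\|_*=\|\cdot\|_1$. So (b) follows from Theorem~\ref{thm:main} and Baire's theorem.
\end{proof}

\section{Integrable densities}\label{sec:critical}

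In this section $p=1$, and until Section~\ref{sec:proof-critical} we take $\tilde p=d$. We concentrate mass into small balls, move the balls, and spread the mass out again. This mechanism comes from \cite{K} and \cite[Section 2]{BCK}, where $\tilde p<d$. To reach $\tilde p=d$ we use the classical logarithmic cut-off. To obtain strong continuity we again move only a fraction $1/K$ of the mass at a time.

\subsection{Functional setup}
For nonnegative densities $f,g$ of equal mass, let $W_\infty(f,g)$ be the $\infty$-Wasserstein distance. This is the smallest $\delta$ for which $f$ and $g$ have a coupling supported in $\{\dist(x,y)\le\delta\}$. Adding couplings shows that
\begin{equation}\label{eq:add}
W_\infty(f_1+f_2,g_1+g_2)\le\max_iW_\infty(f_i,g_i).
\end{equation}
If $f$ and $g$ are smooth and positive, the flow of $\nabla\Delta^{-1}(f-g)/((1-s)f+sg)$, $s\in[0,1]$, carries $f$ to $g$ (Moser's argument). Hence
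\begin{equation}\label{eq:moser}
W_\infty(f,g)\le\frac{C\|f-g\|_{2d}}{\min\{\min f,\min g\}}.
\end{equation}
Here and below, $C$ depends only on $d$.

For $\lambda,\delta>0$, a \emph{$(\lambda,\delta)$-subsolution} on $[0,1]$ is a pair $(\varrho,u)$ with the following properties.
\begin{enumerate}
\item The field $u$ is smooth and divergence-free. The curve $\varrho$ belongs to $C([0,1];L^1)$, and each $\varrho(t)$ is a smooth positive probability density.
\item There are finitely many intervals of length $\lambda$ with disjoint interiors, called \emph{pauses}, outside of which $(\varrho,u)$ is a solution.
\item On each pause $u=0$, and $\varrho$ interpolates affinely between two densities $f,g$ with $W_\infty(f,g)\le\delta$.
\end{enumerate}
There are at most $1/\lambda$ pauses. Therefore, for smooth $\phi$ and all $t$,
\begin{equation}\label{eq:defect}
\Big|\int(\varrho(t)-\varrho(0))\phi\,dx-\int_0^t\!\!\int\varrho\,u\cdot\nabla\phi\,dx\,ds\Big|\le\frac\delta\lambda\Lip\phi.
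\end{equation}

\subsection{The main proposition}

\begin{proposition}\label{prop:critical}
Let $(\varrho,u)$ be a $(\lambda,\delta)$-subsolution, let $K\ge2$ be an integer, and let $\delta_1>0$. There is a $(\frac{\lambda}{3K},\delta_1)$-subsolution $(\varrho_1,u_1)$ which agrees with $(\varrho,u)$ at $t=0,1$ and satisfies
\[
\sup_t\|\varrho_1-\varrho\|_1\le\frac3K,\qquad\sup_t\|u_1-u\|_V\le\frac{CK\delta}\lambda.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a field with small gradient.} Fix a smooth function $\theta$ with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$. For small $\ell>0$ let $\chi(x)=\theta(\log|x|/\log\ell)$. For $v\in\R^d$ define
\[
U_\ell[v]_i=\frac1{d-1}\sum_{k}\partial_k\big(\chi\,(v_ix_k-x_iv_k)\big).
\]
This field is smooth and divergence-free. It is supported in $\overline{B_\ell}$ and equals $v$ on $B_{\ell^2}$. Since $|x||\nabla\chi|+|x|^2|\nabla^2\chi|\le C/|\log\ell|$, we have
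\begin{equation}\label{eq:bump}
\|U_\ell[v]\|_\infty\le C|v|,\qquad\|\nabla U_\ell[v]\|_d\le C|v|\,|\log\ell|^{-(d-1)/d}.
\end{equation}

\emph{Step 2: moving finitely many balls.} Consider one pause, with end states $f$ and $g$, and an optimal coupling of $f$ and $g$. Discretizing the coupling on a fine grid gives finitely many masses $m_i>0$, points $x_i$ and vectors $v_i$ with $|v_i|\le\delta$, such that
\[
W_\infty\Big(f,\sum_im_i\delta_{x_i}\Big)<\delta_1,\qquad W_\infty\Big(g,\sum_im_i\delta_{x_i+v_i}\Big)<\delta_1.
\]
Two of the points $x_i+sv_i$ coincide for some $s\in[0,1]$ only if some difference $x_i-x_k$ lies on a certain segment. Segments are null sets because $d\ge2$. After a small perturbation of the $x_i$, we may thus assume that there are no such collisions.

Let $\mu$ and $\nu$ be the convolutions of the two discrete measures with one mollifier supported in $B_{\ell^2}$, and let
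\[
w(s,x)=\sum_iU_\ell[v_i](x-x_i-sv_i),\qquad s\in[0,1].
\]
For small $\ell$ the summands have disjoint supports, and \eqref{eq:bump} gives $\|w(s)\|_V\le C\delta$. Also $W_\infty(f,\mu)\le\delta_1$ and $W_\infty(g,\nu)\le\delta_1$ for small $\ell$.

The flow $\Phi_s$ of $w$ translates each ball $B_{\ell^2}(x_i)$ rigidly, so $\mu\circ\Phi_1^{-1}=\nu$. It is the identity outside a union of tubes whose measure tends to $0$ with $\ell$. The densities
\[
h_k=\Big(1-\frac{k+1}K\Big)f+\frac kK\,g,\qquad k=0,\dots,K-1,
\]
are smooth, positive and independent of $\ell$. Hence $h_k\circ\Phi_s^{-1}\to h_k$ in $L^{2d}$ as $\ell\to0$, uniformly in $s$, and the minimum of $h_k\circ\Phi_s^{-1}$ is that of $h_k$. By \eqref{eq:moser} we can fix $\ell$ so small that
\begin{equation}\label{eq:ambient}
\sup_s\|h_k\circ\Phi_s^{-1}-h_k\|_1\le\frac1K,\qquad W_\infty(h_k\circ\Phi_1^{-1},h_k)\le\delta_1.
\end{equation}

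\emph{Step 3: the new subsolution.} Divide the pause into $K$ equal intervals. On the $k$-th of them, $\varrho$ passes affinely from $h_k+f/K$ to $h_k+g/K$. We divide this interval into thirds and let $\varrho_1$ pass through the states
\[
h_k+\frac fK\ \longrightarrow\ h_k+\frac\mu K\ \longrightarrow\ h_k\circ\Phi_1^{-1}+\frac\nu K\ \longrightarrow\ h_k+\frac gK.
\]
The first and last thirds are the new pauses. On the middle third, $\varrho_1$ is transported by $w$, reparametrized in time as in Section~\ref{sec:moves}. We do this in every pause, and change nothing elsewhere.

By \eqref{eq:add} and \eqref{eq:ambient}, the result is a $(\frac\lambda{3K},\delta_1)$-subsolution. The added velocity has norm at most $CK\delta/\lambda$. On the $k$-th interval, $\|\varrho-h_k\|_1=1/K$ and $\|\varrho_1-h_k\|_1\le2/K$, which gives the remaining estimate.
\end{proof}

\begin{corollary}\label{cor:connect}
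Let $f\ne g$ be smooth positive probability densities. There is a solution $(\varrho,u)\in C([0,1];L^1)\times C([0,1];W^{1,d}\cap C^0)$ with
\[
\varrho\ge0,\qquad\varrho(0)=f,\qquad\varrho(1)=g,\qquad\sup_t\|u\|_{W^{1,d}\cap C^0}\le CW_\infty(f,g).
\]
\end{corollary}

\begin{proof}
Put $\delta_0=W_\infty(f,g)$ and $\lambda_0=1$. The pair $((1-t)f+tg,0)$ is a $(\lambda_0,\delta_0)$-subsolution. We iterate Proposition~\ref{prop:critical} with
\[
K_n=2^{n+1},\qquad\lambda_{n+1}=\frac{\lambda_n}{3K_n},\qquad\delta_n=4^{-n}\lambda_n\delta_0.
\]
The increments of the density are at most $3\cdot2^{-n-1}$ in $C_tL^1$, and those of the velocity are at most $C2^{-n}\delta_0$ in $C_tV$. So the sequence converges. The limit is a solution by \eqref{eq:defect}, since $\delta_n/\lambda_n\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:critical}}\label{sec:proof-critical}
Apply Corollary~\ref{cor:connect} with $f=1$ and $g=1+\eta\sin2\pi x_1$, for small $\eta>0$, and set $\sigma=\varrho-1$. Calling the velocity $w$, we obtain solutions $(\sigma,w)$ on $[0,1]$ with $\sigma\in C([0,1];L^1)$ and
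\[
\sigma(0)=0,\qquad\sigma(1)\ne0,\qquad\sigma\ge-1,\qquad\|\sigma(t)\|_1\le2.
\]
By \eqref{eq:moser}, the norm $\sup_t\|w\|_{W^{1,d}\cap C^0}$ can be made as small as we wish. Part (a) follows by reparametrizing time with a function $\varphi\in C_c^\infty((1,2);[0,1])$ which attains the value $1$.

For part (b), the solutions form a nonempty closed subset of the Banach space in question. If $\tilde p>d$, all of them are Lagrangian by Theorem~\ref{thm:CS}. Let $\tilde p\le d$, and fix an interval $J_0$. The solutions that are Lagrangian on $J_0$ form a closed set, by the argument of Claim~\ref{clm:closed} and the strong convergence of the densities. It suffices to show that this set has empty interior.

Let $(\rho,u)$ be any solution in the space, and let $\kappa>0$. Choose a smooth divergence-free $\bar u$ with $\sup_t\|u-\bar u\|_V\le\kappa$. Take $\tau$ so small that \eqref{eq:two} holds and some $J_j$ lies in $J_0$. Then choose $(\sigma,w)$ as above with $\sup_t\|w\|_V\le\kappa\tau$, and let $W_s$ be the flow of $w$.

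On each $J_j$ we work in the coordinates \eqref{eq:change}. In the first half of $J_j$ we run the solution
\[
\rho(t_j)\circ W_s^{-1}+c\,\sigma(s),
\]
with $s$ going from $0$ to $1$ and back to $0$. In the second half we run $(\tilde\rho,\tilde u)$ through the whole of $J_j$. Both changes of time are constant near the endpoints, and their derivatives are bounded by $C/\tau$ and $C$, respectively.

Returning to the original coordinates, we obtain a solution $(\rho_c,u_1)$ on $[0,T]$ with $\rho_c(t_j)=\rho(t_j)$ for all $j$. By \eqref{eq:two} and Lemma~\ref{lem:close},
\[
\sup_t\|u_1-u\|_V\le C\kappa,\qquad\sup_t\|\rho_c-\rho\|_1\le2|c|+o(1)\quad\text{as }\tau\to0.
\]
The velocity $u_1$ does not depend on $c$. Different values of $c$ give densities that agree at $t_j$ and differ inside $J_j$. Hence at most one of them is Lagrangian on $J_0$. Taking $\kappa$, $\tau$ and $c$ small, we find solutions arbitrarily close to $(\rho,u)$ which are not Lagrangian on $J_0$. \qed

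\end{document}
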